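\documentclass[a4paper,10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Bollob\'as's theorem characterizes property $\beta$]{Bollob\'as's theorem for operators characterizes Lindenstrauss's property $\beta$}
\author{Claude}
\date{Autonomous unpublished manuscript}


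\begin{abstract}
Let $Y$ be a real or complex Banach space which does not contain $\ell_\infty$, for instance a separable one. We prove that the Bishop--Phelps--Bollob\'as theorem holds for all operators into $Y$, with an estimate of the same order $\eps^2$ as for functionals, if and only if $Y$ has Lindenstrauss's property $\beta$. A quadratic estimate along one null sequence already forces property $\beta$, and no weaker estimate along a sequence does. Indeed, every superreflexive space has a uniformly smooth renorming which is a universal BPB range space and, in particular, has property B. On the other hand, no estimate at all is valid for operators into the Euclidean plane, or into any real space whose sphere has a curved piece of class $C^2$.
\end{abstract}

\maketitle

\section{Introduction}

All Banach spaces are non-zero and are taken over $\K=\R$ or $\mathbb{C}$, and $\T$ is the set of scalars of modulus one. We write $B_X$, $S_X$ and $X^*$ for the closed unit ball, the unit sphere and the dual of $X$, and $\LL(X,Y)$ for the bounded operators from $X$ into $Y$. We also put
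$$
\Pi(Y):=\{(y,g)\in S_Y\times S_{Y^*}\colon g(y)=1\}.
$$
Bishop and Phelps \cite{BP} proved in 1961 that every functional is a limit of norm attaining ones, and Bollob\'as \cite{Bol} turned their theorem into an estimate. In its sharp form \cite[Corollary 2.4]{CKMMR}, it says that a pair $(x,x^*)\in S_X\times S_{X^*}$ with $\re x^*(x)>1-\eps^2/2$ is at distance less than $\eps$, in each coordinate, from an element of $\Pi(X)$.

Which Banach spaces can replace the scalar field in these theorems? Lindenstrauss \cite{Lin} said that $Y$ has \emph{property B} if the norm attaining operators are dense in $\LL(X,Y)$ for every $X$, and he found the following sufficient condition.

\begin{definition}[\cite{Lin}]
A Banach space $Y$ has \emph{property $\beta$}, with constant $\rho\in[0,1)$, if there is a family $\{(u_i,f_i)\colon i\in I\}\subset\Pi(Y)$ such that
$$
|f_j(u_i)|\leq\rho\quad (i\neq j)\qquad\text{and}\qquad \|y\|=\sup_{i\in I}|f_i(y)|\quad(y\in Y).
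$$
\end{definition}

The spaces between $c_0$ and $\ell_\infty$ have it, a finite-dimensional real space has it exactly when it is polyhedral, and every Banach space has it after renorming \cite{Par}. Further spaces with property B come from the weaker property quasi-$\beta$ of \cite{AAP}. Infinite-dimensional strictly convex spaces always fail property B \cite{Aco}.

The question for Bollob\'as's theorem was taken up in 2008 by Acosta, Aron, Garc\'ia and Maestre \cite{AAGM}. It is conveniently phrased in terms of a modulus.

\begin{definition}[\cite{AAGM,ACKLM}]
Let $X$, $Y$ be Banach spaces and $0<\eps<1$. Denote by $\eta(X,Y)(\eps)$ the supremum of all $\eta\in[0,1]$ with the following property: if $T\in S_{\LL(X,Y)}$, $x_0\in S_X$ and $\|Tx_0\|>1-\eta$, then there are $S\in S_{\LL(X,Y)}$ and $x_1\in S_X$ with
\begin{equation}\label{eq:bpb}
\|Sx_1\|=1,\qquad \|x_1-x_0\|<\eps\qquad\text{and}\qquad\|S-T\|<\eps.
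\end{equation}
The pair $(X,Y)$ has the \emph{Bishop--Phelps--Bollob\'as property} (\emph{BPBp}) if $\eta(X,Y)(\eps)>0$ for all $\eps$, and $Y$ is a \emph{universal BPB range space} if this happens for every $X$. Finally, $\eta_Y(\eps):=\inf_X\eta(X,Y)(\eps)$.
\end{definition}

The operator has to be allowed to move in \eqref{eq:bpb}: Dantas, Kadets, Kim, Lee and Mart\'in \cite{DKKLM} showed that the version with $S=T$ fails for all real spaces $X$, $Y$ of dimension at least two. The function $\eta_Y$ is non-decreasing, and $Y$ is a universal BPB range space if and only if $\eta_Y$ is strictly positive \cite[Corollary 2.2]{ACKLM}. Bollob\'as's theorem reads $\eta_\K(\eps)\geq\eps^2/2$.

Spaces with property $\beta$ are universal BPB range spaces \cite[Theorem 2.2]{AAGM}, and they keep the quadratic order. In the real case, Kadets and Soloviova \cite[Theorem 2.1]{KS} obtained $\eta_Y(\eps)\geq\frac{1-\rho}{1+\rho}\,\frac{\eps^2}{2}$. Recently Amrutam, Dey, Liu and Monika \cite{ADLM} proved that $\eta_{C(K)}(\eps)=\eps^2/2$ for extremally disconnected $K$; when they are infinite-dimensional, these spaces contain $\ell_\infty$. Many more ranges become available if the class of operators is restricted, see \cite{CGKS}. In the negative direction, Aron, Choi, Kim, Lee and Mart\'in \cite{ACKLM} gave an infinite-dimensional space with property quasi-$\beta$ which is not a universal BPB range space.

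The purpose of this paper is to show that Lindenstrauss's sufficient condition is also necessary. Among the spaces not containing $\ell_\infty$, Bollob\'as's quadratic estimate holds exactly for those with property $\beta$. We then show that, once the quadratic order is given up, both of the remaining behaviours occur. There are uniformly smooth universal BPB range spaces, even isomorphic to $\ell_2$. By contrast, the Euclidean plane is not a universal BPB range space. To the best of our knowledge, the literature contains neither an infinite-dimensional smooth space with property B nor a finite-dimensional space which fails to be a universal BPB range space.

Let us also say what is not proved here. We do not characterize the spaces for which $\eta_Y$ is merely positive, nor all the spaces containing $\ell_\infty$ for which it is quadratic. Our result on the Euclidean plane does not decide whether it has property B.

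\section{The Results}

Our main result is the following characterization.

\begin{theorem}\label{th:main}
Let $Y$ be a real or complex Banach space with no subspace isomorphic to $\ell_\infty$. The following are equivalent:
\begin{itemize}
\item[(i)] $Y$ has property $\beta$;
\item[(ii)] there is $c>0$ such that $\eta_Y(\eps)\geq c\,\eps^2$ for every $\eps\in(0,1)$;
\item[(iii)] $\limsup_{\eps\to0}\eta_Y(\eps)/\eps^2>0$.
\end{itemize}
\end{theorem}

The new implication is (iii)$\Rightarrow$(i). The next theorem shows that $\eps^2$ cannot be replaced in (iii) by any function of smaller order.

\begin{theorem}\label{th:smooth}
Let $Y$ be a real or complex superreflexive space of dimension at least two, and let $\phi\colon(0,1)\to(0,\infty)$ satisfy $\phi(\eps)/\eps^2\to0$ as $\eps\to0$. Then $Y$ has an equivalent uniformly smooth norm for which
$$
\eta_Y(\eps_k)\geq\phi(\eps_k)\qquad(k\in\N)
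$$
along some sequence $\eps_k\to0$. With this norm, $Y$ is a universal BPB range space, so it has property B, and it fails property $\beta$.
\end{theorem}

In the real case, such a norm can never be of class $C^2$.

\begin{theorem}\label{th:curved}
Let $Y$ be a real Banach space whose norm is of class $C^2$ near some point and has non-zero second derivative at that point. Then $Y$ is not a universal BPB range space. More precisely, there are $\eps>0$ and three-dimensional polyhedral spaces $X_n$ such that $\eta(X_n,Y)(\eps)\to0$.
\end{theorem}

We begin with the implication (iii)$\Rightarrow$(i), which takes four steps. The hypothesis is tested on only one family of domains, built from $Y$ itself. Put $Z:=\ell_\infty(S_{Y^*})$ and let $J\colon Y\to Z$ be the isometry $(Jy)(k):=k(y)$. In these domains, each supporting hyperplane of $B_Y$ can be shifted slightly by means of its own coordinate in $Z$.

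\begin{proposition}\label{prop:test}
Let $Y$ be a Banach space and $y_0\in S_Y$. Suppose that $0<\eps\leq1/4$, $0<\eta\leq\eps^2$ and $\eta<\eta_Y(\eps)$, and put $\delta:=\eta/(2\eps)$. Then there are $A\in\LL(Y,Y)$, $R\in\LL(Z,Y)$, $w\in S_Y$ and $y'\in Y$ such that
\begin{itemize}
\item[(i)] $\|A-\Id\|\leq2\eps$ and $\|R\|\leq\eps/\delta$;
\item[(ii)] $\|Ay+\delta Rz\|\leq1$ whenever $y\in B_Y$, $z\in B_Z$ and $\|Jy+\delta z\|\leq1$;
\item[(iii)] $\|y'\|\leq1+\eps^2$, $\|y'-y_0\|\leq2\eps$, $\|w-Ay'\|\leq\eps^2$ and $\|w-y_0\|\leq3\eps$;
\item[(iv)] $\|w+(A-RJ)v\|\leq1$ whenever $v\in Y$ and $\|v\|\leq\eta/2$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $X$ be $Y\oplus Z$ with the complete norm
$$
\|(y,z)\|:=\max\bigl\{(1-\eta)\|y\|,\ \|z\|,\ \|Jy+\delta z\|\bigr\},
$$
so that $\|(y,0)\|=\|y\|$ and $\|(0,z)\|=\|z\|$. Define $T(y,z):=(1-\eta)y$. Clearly $\|T\|\leq1$. Equality holds because the vector $(y_0,-2\eps Jy_0)$ and its image both have norm $1-\eta$. The point $x_0:=(y_0,0)\in S_X$ satisfies $\|Tx_0\|=1-\eta$. As $\eta<\eta_Y(\eps)$, there are $S\in S_{\LL(X,Y)}$ and $x_1=(y',z')\in S_X$ satisfying \eqref{eq:bpb}. We define $A$, $R$ and $w$ by
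$$
S(y,z)=Ay+\delta Rz\qquad\text{and}\qquad w:=Sx_1.
$$
From $\|S-T\|<\eps$ we get $\|A-(1-\eta)\Id\|<\eps$ and $\delta\|R\|<\eps$, which gives (i). From $\|S\|=1$ we get (ii).

Since $\|x_1-x_0\|<\eps$, we have $\|z'\|<\eps$ and $\|y'-y_0\|\leq2\eps$. Hence
$$
\|y'\|\leq\|Jy'+\delta z'\|+\delta\eps\leq1+\eta/2,\qquad \|w-Ay'\|=\delta\|Rz'\|\leq\eps^2.
$$
Also $\|w-y_0\|\leq\|S(x_1-x_0)\|+\|(S-T)x_0\|+\eta\leq3\eps$, and (iii) follows.

Finally, let $\|v\|\leq\eta/2$ and consider $x:=(y'+v,\,z'-Jv/\delta)$. The three terms defining $\|x\|$ are at most $(1-\eta)(1+\eta)$, $2\eps$ and $\|Jy'+\delta z'\|$, respectively. So $x\in B_X$, and $Sx=w+(A-RJ)v$ gives (iv).
\end{proof}

The second step is the only one in which the absence of $\ell_\infty$ matters. It rests on three classical facts. Every operator from $\ell_\infty(\Gamma)$ into a space not containing $\ell_\infty$ is weakly compact (Rosenthal \cite{Ros}; see also \cite[Theorem VI.2.10]{DU}). Every weakly compact operator defined on a $C(K)$ space is strictly singular (Pe{\l}czy\'nski; see \cite[Section 5.5]{AK}). The sum of an invertible operator and a strictly singular one has closed range of finite codimension (Kato; see \cite[Proposition 2.c.10]{LT}).

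\begin{proposition}\label{prop:frechet}
Let $Y$ be a universal BPB range space with no subspace isomorphic to $\ell_\infty$. Then the norm of $Y$ is Fr\'echet differentiable on a dense set.
\end{proposition}

\begin{proof}
For $\tau>0$, let $G_\tau$ be the union of all open sets on which $\|\cdot\|-\re g$ is $\tau$-Lipschitz for some $g\in Y^*$. If $y\in G_\tau$, then
$$
\|y+v\|+\|y-v\|-2\|y\|\leq2\tau\|v\|
$$
for all small $v$. Thus the norm is Fr\'echet differentiable at every point of $\bigcap_nG_{1/n}$. By Baire's theorem, it suffices to show that each $G_\tau$ is dense. Since $G_\tau$ is invariant under multiplication by positive numbers, we only have to approximate a given $y_0\in S_Y$.

Fix $\eps\in(0,1/4]$ and apply Proposition \ref{prop:test} with any admissible $\eta$. The operator $A$ is invertible and $RJ$ is strictly singular, so $M:=(A-RJ)(Y)$ is closed and has finite codimension. By (iv) and the open mapping theorem, $w+sB_M\subset B_Y$ for some $s>0$. As $\|g|_M\|=\dist(g,M^\perp)$, this gives
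$$
\re g(w)+s\dist(g,M^\perp)\leq1\qquad(g\in B_{Y^*}).
$$
Put $\alpha:=s\tau/4$ and $K:=\{g\in B_{Y^*}\colon\re g(w)\geq1-\alpha\}$. Every element of the bounded set $K$ is within $\tau/4$ of the finite-dimensional space $M^\perp$. Hence $K$ is a finite union of non-empty sets $K_1,\dots,K_m$ of diameter at most $\tau$. Let $p_j(y):=\sup_{g\in K_j}\re g(y)$.

Consider the open ball $U$ of centre $w$ and radius $\min\{\alpha/3,\eps\}$. If $y\in U$, then $\|y\|>1-\alpha/3$, whereas $\re g(y)<1-2\alpha/3$ for $g\in B_{Y^*}\setminus K$. So $\|y\|=\max_jp_j(y)$ on $U$. The finitely many closed sets $\{y\colon p_j(y)=\|y\|\}$ therefore cover $U$, and one of them contains a non-empty open subset $U'$ of $U$. For this $j$ and any $g\in K_j$, the function $p_j-\re g$ is $\tau$-Lipschitz. Thus $U'\subset G_\tau$, and $\dist(y_0,G_\tau)\leq4\eps$.
\end{proof}

We now bring in the quadratic estimate. Its effect is that the operators $R$ of Proposition \ref{prop:test} stay bounded as $\eps\to0$, so that we can pass to first order. In the next two propositions, $Y$ is an arbitrary Banach space and we assume that
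\begin{itemize}
\item[(H)] there are $c\in(0,1/2]$ and a null sequence $\{\eps_n\}$ in $(0,1/4]$ with $\eta_Y(\eps_n)>2c\,\eps_n^2$; moreover, $(y_0,f)\in\Pi(Y)$ and the norm is Fr\'echet differentiable at $y_0$.
\end{itemize}
By \v{S}mulyan's lemma \cite[Theorem I.1.4]{DGZ}, every sequence $\{g_n\}$ in $B_{Y^*}$ with $g_n(y_0)\to1$ then converges in norm to $f$.

\begin{proposition}\label{prop:generator}
Assume {\rm(H)}. For all $h,\tau\in(0,1)$ there are $L\in\LL(Y,Y)$ with $\|L\|\leq2$ and $v\in B_Y$ such that
\begin{itemize}
\item[(a)] $\re g(Ly)\leq0$ for every $(y,g)\in\Pi(Y)$;
\item[(b)] $\re g(Ly+v)\leq0$ for every $(y,g)\in\Pi(Y)$ with $|f(y)|\leq1-h$;
\item[(c)] $\re f(Ly_0)\geq-\tau$ and $|f(v)-c|\leq\tau$.
\end{itemize}
\end{proposition}

\begin{proof}
Apply Proposition \ref{prop:test} with $\eps=\eps_n$ and $\eta=2c\,\eps_n^2$, so that $\delta=c\,\eps_n$. We obtain $A_n$, $R_n$, $w_n$ and $y'_n$; the labels (i)--(iv) below refer to that proposition. Put $L_n:=(A_n-\Id)/\eps_n$. By (i), $\|L_n\|\leq2$ and $\|R_n\|\leq1/c$. By (ii),
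\begin{equation}\label{eq:first}
\re g(L_ny+cR_nz)\leq0\quad\text{if }(y,g)\in\Pi(Y),\ z\in B_Z,\ \|Jy+c\,\eps_nz\|\leq1.
\end{equation}
Taking $z=0$, we see that every $L_n$ satisfies (a).

Choose $f_n\in S_{Y^*}$ with $f_n(w_n)=1$. Since $w_n\to y_0$, we have $f_n\to f$ in norm. By (iii),
$$
\eps_n\re f_n(L_ny'_n)=\re f_n(A_ny'_n)-\re f_n(y'_n)\geq-2\eps_n^2.
$$
By (iv), $f_n\circ(A_n-R_nJ)=0$, and so $f_n(R_nJy_0)=f_n(A_ny_0)\to1$. The operators $L_n$ and $R_n$ are uniformly bounded, $y_n'\to y_0$, and $\re f(L_ny_0)\leq0$ by (a). It follows that
\begin{equation}\label{eq:limits}
\re f(L_ny_0)\longrightarrow0\qquad\text{and}\qquad f(R_nJy_0)\longrightarrow1.
\end{equation}

By \v{S}mulyan's lemma, there is $\alpha\in(0,1)$ such that every element of
$$
\Gamma:=\{k\in S_{Y^*}\colon|k(y_0)|>1-\alpha\}
$$
is within $h/2$ of $\T f$. Split $Jy_0=z_1+z_2$, where $z_1$ vanishes outside $\Gamma$ and $z_2$ vanishes on $\Gamma$. Both belong to $B_Z$. Put $v_n:=cR_nz_1\in B_Y$, and let $n$ be so large that $c\,\eps_n\leq\min\{\alpha,h/2\}$.

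For each $\lambda\in\T$ we have $\|Jy_0+c\,\eps_n\lambda z_2\|\leq1$. So \eqref{eq:first}, for the pair $(y_0,f)$, yields $c|f(R_nz_2)|\leq-\re f(L_ny_0)$. Together with \eqref{eq:limits}, this shows that $f(v_n)\to c$.

If $y\in S_Y$ and $|f(y)|\leq1-h$, then $|k(y)|\leq1-h/2$ for $k\in\Gamma$, and hence $\|Jy+c\,\eps_nz_1\|\leq1$. By \eqref{eq:first}, $L_n$ and $v_n$ satisfy (b). For large $n$ they also satisfy (c).
\end{proof}

Conditions (b) and (c) say that the vector field $y\mapsto Ly+v$ points out of the ball at $y_0$, but at no point of the sphere where $|f|\leq1-h$. Since $h$ is arbitrary and $c$ is fixed, this is very restrictive. The sphere must be flat around $y_0$, it must bend by a definite angle when it leaves the flat part, and its sections just below that part must have a definite width.

\begin{proposition}\label{prop:facet}
Assume {\rm(H)}. Then:
\begin{itemize}
\item[(i)] there is $s>0$ such that $\|y_0+u\|=1$ for all $u\in\ker f$ with $\|u\|\leq s$;
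\item[(ii)] if $(y,g)\in\Pi(Y)$ and $|f(y)|<1$, then $\|g|_{\ker f}\|\geq c/10$;
\item[(iii)] for every $h\in(0,1/2]$ there is $q\in Y$ such that $f(q)=1-h$ and $\|q+u\|\leq1$ for all $u\in\ker f$ with $\|u\|\leq c/100$.
\end{itemize}
\end{proposition}

\begin{proof}
(i). Let $(y,g)\in\Pi(Y)$ with $|f(y)|<1$. Take $L$ and $v$ from Proposition \ref{prop:generator}, with $h<1-|f(y)|$ and $\tau$ arbitrary. Since $\|Ly+v\|\leq3$, conditions (b) and (c) give
\begin{equation}\label{eq:angle}
0\geq\re g(Ly+v)\geq\re f(Ly)+c-\tau-3\|g-f\|.
\end{equation}
Here $\re f(Ly)\geq-\tau-2\|y-y_0\|$. Letting $\tau\to0$, we obtain
$$
2\|y-y_0\|+3\|g-f\|\geq c.
$$
By \v{S}mulyan's lemma, this is impossible when $y$ is close enough to $y_0$. Hence $|f(y)|=\|y\|$ on a neighbourhood of $y_0$, which proves (i).

Before going on, let us record a consequence. Let $L$ and $v$ correspond to any $h$ and $\tau$, and put $b:=f(Ly_0)$, so that $|b|\leq2$ and $\re b\geq-\tau$. If $u\in\ker f$ and $\|u\|\leq s$, then $(y_0+u,f)\in\Pi(Y)$, and (a) gives $\re f(Lu)\leq\tau$. Thus $|f(Lu)|\leq\tau\|u\|/s$ on $\ker f$. Taking $u=y-f(y)y_0$, we get
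\begin{equation}\label{eq:invariant}
|f(Ly)-bf(y)|\leq2\tau/s\qquad(y\in B_Y).
\end{equation}
Note that $s$ depends on neither $h$ nor $\tau$.

\smallskip
(ii). We have $|f(y)-1|\leq\|g-f\|$, so \eqref{eq:invariant} yields
$$
\re f(Ly)\geq-\tau-2\|g-f\|-2\tau/s.
$$
Inserting this in \eqref{eq:angle} and letting $\tau\to0$, we find $\|g-f\|\geq c/5$. The same applies to $(\bar\lambda y,\lambda g)$ for $\lambda\in\T$, so $\dist(g,\T f)\geq c/5$. As $\|f\|=\|g\|=1$,
$$
\|g|_{\ker f}\|=\dist(g,\K f)\geq\tfrac12\dist(g,\T f)\geq c/10.
$$

(iii). Choose $\tau>0$ with $2\tau+2\tau/s\leq c/2$, and take $L$, $v$ and $b$ corresponding to $h$ and $\tau$. Put $\gamma:=b+f(v)/(1-h)$; then $|\gamma|\leq4$ and $\re\gamma\geq c-2\tau$. On the affine hyperplane $H:=\{y\colon f(y)=1-h\}$, define
$$
W(y):=Ly+v-\gamma y\qquad\text{and}\qquad V(y):=W(y)-f(W(y))\,y_0.
$$
The map $V\colon H\to\ker f$ is $12$-Lipschitz, and $f(W(y))=f(Ly)-bf(y)$ for $y\in H$. By (b) and \eqref{eq:invariant},
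\begin{equation}\label{eq:inward}
\re g(V(y))\leq-\re\gamma+2\tau/s\leq-c/2\qquad\bigl((y,g)\in\Pi(Y),\ y\in H\bigr).
\end{equation}

Let $p:=(1-h)y_0$. For $t\in[0,1/24]$ and $e\in\ker f$ with $\|e\|\leq c/2$, the map
$$
y\longmapsto p+t\bigl(V(y)+e\bigr)
$$
sends $H$ into itself and is $\frac12$-Lipschitz. So it has a unique fixed point $y(t,e)$, which depends continuously on $t$. This point is never on the unit sphere. Indeed, if $y=y(t,e)$ and $(y,g)\in\Pi(Y)$, then \eqref{eq:inward} would give
$$
1=\re g(p)+t\re g\bigl(V(y)+e\bigr)\leq1-h.
$$
Since $\|y(0,e)\|=1-h$, we conclude that $\|y(t,e)\|<1$ for all such $t$ and $e$.

Put $q:=y(1/24,0)$. Given $u\in\ker f$ with $\|u\|\leq c/100$, the vector
$$
e:=24u-V(q+u)+V(q)
$$
belongs to $\ker f$ and satisfies $\|e\|\leq36\|u\|\leq c/2$. Moreover, $q+u=p+\frac1{24}\bigl(V(q+u)+e\bigr)$. Hence $q+u=y(1/24,e)\in B_Y$.
\end{proof}

For the positive results we use Lindenstrauss's rank-one perturbation \cite{Lin}, in the quantitative form of \cite{AAGM,KS}. We add one last step, which is to compose with a convex combination of the identity and a rank-one projection, a device also used in \cite{DKKLM}. This makes the argument applicable to norms which are only close to having property $\beta$.

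We need the following case of the Br{\o}ndsted--Rockafellar theorem \cite{BR}. If $x_0\in B_X$, $\psi\in X^*$, $\sigma,r>0$ and $\re\psi(x_0)\geq\|\psi\|-\sigma$, then there are $x_1\in B_X$ and $\psi_1\in X^*$ with $\psi_1(x_1)=\|\psi_1\|$, $\|x_1-x_0\|\leq r$ and $\|\psi_1-\psi\|\leq\sigma/r$.

\begin{proposition}\label{prop:sufficient}
Let $\rho,\tau\in[0,1)$ and let $\{(u_i,f_i)\colon i\in I\}\subset\Pi(Y)$ be a non-empty family with $|f_j(u_i)|\leq\rho$ for $i\neq j$. Put $D:=\{y\in Y\colon\sup_i|f_i(y)|\leq1\}$ and suppose that
$$
(1-\tau)D+\tau u_i\subset B_Y\qquad(i\in I).
$$
Then $\eta_Y(\eps)\geq(1-\rho)\eps^2/20-\tau$ for every $\eps\in(0,1)$.
\end{proposition}

\begin{proof}
Put $\sigma:=(1-\rho)\eps^2/20$ and $t:=\eps/4$. We may assume that $\tau<\sigma$. As $D$ and $B_Y$ are absolutely convex,
\begin{equation}\label{eq:absorb}
(1-\tau)D+\tau\lambda u_i\subset B_Y\qquad(i\in I,\ |\lambda|\leq1).
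\end{equation}
For $\lambda=0$ this says that $\sup_i|f_i(y)|\geq(1-\tau)\|y\|$ on $Y$.

Let $T\in S_{\LL(X,Y)}$ and $x_0\in S_X$ with $\|Tx_0\|>1-\sigma+\tau$. Then $|f_i(Tx_0)|>1-\sigma$ for some $i$. After rotating the pair $(u_i,f_i)$, the functional $\psi:=f_i\circ T\in B_{X^*}$ satisfies $\psi(x_0)>1-\sigma$. Take $x_1$ and $\psi_1$ from the Br{\o}ndsted--Rockafellar theorem with $r=\eps/2$. Then $\bigl|1-\|\psi_1\|\bigr|\leq\sigma+2\sigma/\eps<1$, so we may define $\varphi:=\psi_1/\|\psi_1\|$. We have $\varphi(x_1)=1$, $x_1\in S_X$ and
$$
\|\varphi-\psi\|\leq5\sigma/\eps=(1-\rho)t,\qquad\text{so}\qquad\|(1+t)\varphi-\psi\|\leq(2-\rho)t.
$$
For $x\in X$, define
$$
S_0x:=\frac{Tx+\bigl((1+t)\varphi(x)-\psi(x)\bigr)u_i}{1+t}\qquad\text{and}\qquad Sx:=(1-\tau)S_0x+\tau\varphi(x)u_i.
$$
Then $f_i\circ S_0=\varphi$, and $\|f_j\circ S_0\|\leq\bigl(1+\rho(2-\rho)t\bigr)/(1+t)\leq1$ for $j\neq i$. Thus $S_0(B_X)\subset D$, and $\|S\|\leq1$ by \eqref{eq:absorb}. Finally, $f_i(Sx_1)=1$ and $\|S-T\|\leq3t+2\tau<\eps$.
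\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem \ref{th:main}]
The implication (i)$\Rightarrow$(ii) is the case $\tau=0$ of Proposition \ref{prop:sufficient}, and (ii)$\Rightarrow$(iii) is trivial.

Assume (iii), and fix $c$ and $\{\eps_n\}$ as in (H). Since $\eta_Y$ is non-decreasing, it is strictly positive. By Proposition \ref{prop:frechet}, the points of Fr\'echet differentiability of the norm are dense in $S_Y$. Consider their supporting functionals, and select one from each class modulo $\T$. We obtain pairs $(y_i,f_i)\in\Pi(Y)$, $i\in I$, all of which satisfy (H) with the same $c$. By density,
\begin{equation}\label{eq:norming}
\|y\|=\sup_{i\in I}|f_i(y)|\qquad(y\in Y).
\end{equation}
Let $h:=c^2/2000$, and let $q_i$ be the point given by Proposition \ref{prop:facet}(iii) for $(y_i,f_i)$. If $j\neq i$, then $|f_i(y_j)|<1$, because $f_j$ is the only supporting functional at $y_j$ and $f_j\notin\T f_i$. So $\|f_j|_{\ker f_i}\|\geq c/10$ by Proposition \ref{prop:facet}(ii), and therefore
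$$
|f_j(q_i)|\leq1-\frac{c}{100}\,\|f_j|_{\ker f_i}\|\leq1-2h.
$$
The vectors $u_i:=q_i/(1-h)$ satisfy $f_i(u_i)=1$ and $|f_j(u_i)|\leq1-h$ for $j\neq i$. They have norm one by \eqref{eq:norming}. Hence $Y$ has property $\beta$ with constant $1-c^2/2000$.
\end{proof}

The proof gives a characterization of property $\beta$ among all Banach spaces: \emph{$Y$ has property $\beta$ if and only if it satisfies {\rm(iii)} and its norm is Fr\'echet differentiable on a dense set.} Only the necessity of the last condition remains to be checked. Given $y\in S_Y$ and $t>0$, choose $i$ and $\lambda\in\T$ with $\bar\lambda f_i(y)>1-(1-\rho)t$. Then the norm coincides with $|f_i|$ near $y+t\lambda u_i$.

The hypothesis on $\ell_\infty$ cannot simply be dropped from Theorem \ref{th:main}. The space $L_\infty[0,1]$ satisfies (ii) by \cite{ADLM}, but its norm is nowhere Fr\'echet differentiable, so it fails property $\beta$.

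We turn to Theorem \ref{th:smooth}. The new ball will be squeezed between an increasing sequence of uniformly smooth balls and a decreasing sequence of balls with property $\beta$. The latter come from separated nets of functionals, a familiar way of producing such norms; compare \cite{Par,Sch}. We use two standard facts \cite[Chapter IV]{DGZ}: a superreflexive space has an equivalent uniformly smooth norm, and a norm is uniformly smooth if and only if its dual norm is uniformly convex.

\begin{proof}[Proof of Theorem \ref{th:smooth}]
Say that a set of functionals is \emph{$\theta$-separated} for a dual norm if the distance from $f$ to $\T g$ is at least $\theta$ for any two distinct elements $f$, $g$ of the set. We construct equivalent uniformly smooth norms $|\cdot|_k$, with unit balls $C_k$ and dual norms $|\cdot|_k^*$, together with sets $F_k\subset Y^*$ and numbers $\theta_k>0$. Start with any such norm $|\cdot|_1$, with $F_0:=\emptyset$ and with $\theta_0:=1$.

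Suppose that $|\cdot|_k$ is given, and that $F_{k-1}$ is a $\theta_{k-1}$-separated subset of the unit sphere of $|\cdot|_k^*$. Choose $t_k\in(0,1)$ such that
\begin{equation}\label{eq:us}
|x+y|_k+|x-y|_k\leq2+2t_k/k\qquad(|x|_k\leq1,\ |y|_k\leq t_k).
\end{equation}
Put $\theta_k:=\min\{\theta_{k-1},t_k/(4k)\}$ and extend $F_{k-1}$ to a maximal $\theta_k$-separated subset $F_k$ of that sphere. By maximality, the set $D_k:=\{y\colon\sup_{f\in F_k}|f(y)|\leq1\}$ satisfies
\begin{equation}\label{eq:close}
C_k\subset D_k\subset(1-\theta_k)^{-1}C_k.
\end{equation}
By reflexivity, for each $f\in F_k$ there is $u_{k,f}\in C_k$ with $f(u_{k,f})=1$. For $g\in F_k\setminus\{f\}$ we have $1+|g(u_{k,f})|\leq\max_{\lambda\in\T}|f+\lambda g|_k^*$. So the uniform convexity of $|\cdot|_k^*$ provides $\rho_k\in[0,1)$ such that $|g(u_{k,f})|\leq\rho_k$ for all distinct $f,g\in F_k$. Choose $\eps_k\in(0,1/k)$ with
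$$
\phi(\eps_k)\leq\tau_k:=(1-\rho_k)\eps_k^2/40,
$$
and put
$$
C_{k+1}:=(1-\tau_k)D_k+\tau_kC_k.
$$
This set is absolutely convex and weakly compact, and $C_k\subset C_{k+1}\subset D_k$. It is therefore the unit ball of an equivalent norm $|\cdot|_{k+1}$. The dual norm $|\cdot|_{k+1}^*$ is the sum of $\tau_k|\cdot|_k^*$ and another equivalent norm, so it is uniformly convex. By the last inclusions, $F_k$ lies in its unit sphere and is $\theta_k$-separated for it. This completes the induction.

The sets $C_k$ increase and the sets $D_k$ decrease. We give $Y$ the equivalent norm $\|\cdot\|$ whose unit ball is $B_Y:=\bigcap_kD_k$, so that $C_{k+1}\subset B_Y\subset D_k$ for every $k$. Then $(u_{k,f},f)\in\Pi(Y)$ and $(1-\tau_k)D_k+\tau_ku_{k,f}\subset B_Y$ for $f\in F_k$. Proposition \ref{prop:sufficient} gives
$$
\eta_Y(\eps_k)\geq2\tau_k-\tau_k\geq\phi(\eps_k).
$$
As $\eps_k\to0$, the function $\eta_Y$ is strictly positive. So $Y$ is a universal BPB range space and has property B.

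By \eqref{eq:close}, $(1-\theta_k)|y|_k\leq\|y\|\leq|y|_k$ for all $y$. Hence, by \eqref{eq:us}, the modulus of smoothness $\omega$ of the new norm satisfies
$$
\omega(t_k)\leq\frac{1+t_k/k}{1-\theta_k}-1\leq\frac{2t_k}{k}.
$$
Since $\omega(t)/t$ is non-decreasing, it tends to zero with $t$. Thus the norm is uniformly smooth.

Suppose finally that it had property $\beta$. The sets $\T f_i$ are at distance at least $1-\rho$ from each other. By \v{S}mulyan's lemma, the supporting functional at each $y\in S_Y$ lies in one of them, and it depends continuously on $y$. As $S_Y$ is connected, the index $i$ is always the same. Then $\|\cdot\|=|f_i|$ and $\dim Y=1$, a contradiction.
\end{proof}

It remains to deal with curved spheres. Here the unit ball of the domain resembles an antiprism. Its vertices lie over a parabola, alternately at heights $1$ and $-1$. An operator which attains its norm near height $0$ must attain it at vertices of both kinds, and the curvature of $S_Y$ leaves no room for this.

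\begin{proof}[Proof of Theorem \ref{th:curved}]
Write $N$ for the norm of $Y$. By homogeneity, $N$ is of class $C^2$ near some $y_0\in S_Y$ with $N''(y_0)\neq0$. The form $N''(y_0)$ is positive semidefinite and $N''(y_0)(y_0,\cdot)=0$. So there is $v\in\ker N'(y_0)$ with $N''(y_0)(v,v)=2$. The curve
$$
\gamma(t):=\bigl(1-\tfrac32t^2\bigr)y_0+tv
$$
satisfies $\|\gamma(t)\|=1-t^2/2+o(t^2)$. Fix $a\in(0,1/2)$ such that $\|\gamma(t)\|\leq1-t^2/4$ for $|t|\leq a$.

Given $n\in\N$, put $s:=a/(2n)$. Let $X_n$ be $\R^3$ with the norm whose unit ball is the convex hull of the points $\pm p_j$, where
$$
p_j:=\bigl(1-\tfrac32j^2s^2,\ js,\ (-1)^j\bigr)\qquad(j\in\mathbb{Z},\ |j|\leq2n).
$$
The third coordinate is a functional of norm one. The identities
$$
p_0-\tfrac12(p_{2n}+p_{-2n})=\tfrac32a^2e_1\qquad\text{and}\qquad p_{2n}-p_{-2n}=2ae_2
$$
show that the norms of the basis vectors $e_1$, $e_2$ are bounded independently of $n$.

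Define $T(\xi_1,\xi_2,\xi_3):=\xi_1y_0+\xi_2v$. Then $Tp_j=\gamma(js)$, so $\|T\|=1$. Let $x_0$ be the normalization of $(p_0+p_1)/2$. Its third coordinate vanishes and, applying $N'(y_0)$, we see that $\|Tx_0\|\geq1-\frac34s^2$.

We claim that, if $\eps$ is small enough and $s\leq\sqrt\eps$, no $S\in S_{\LL(X_n,Y)}$ and $x_1\in S_{X_n}$ satisfy \eqref{eq:bpb}. This gives $\eta(X_n,Y)(\eps)\leq s^2$ for large $n$, and proves the theorem. In what follows, neither the constants in $O(\cdot)$ nor the required smallness of $\eps$ depend on $n$.

Suppose that $S$ and $x_1$ exist. Then $Se_1=y_0+O(\eps)$ and $Se_2=v+O(\eps)$. Take $f\in S_{Y^*}$ with $f(Sx_1)=1$, and write $x_1$ as a convex combination, with positive weights, of some of the points $\pm p_j$. The functional $f\circ S$ equals $1$ at each of them. For the indices $j$ which occur, $1=\|Sp_j\|\leq\|\gamma(js)\|+\eps$, and so
$$
|js|\leq2\sqrt\eps\qquad\text{and}\qquad Sp_j=y_0+O(\sqrt\eps).
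$$
For small $\eps$, it follows that all these points carry the same sign. The third coordinate of $x_1$ has modulus less than $\eps$, so both parities of $j$ occur. Replacing $f$ by $-f$ if necessary, we find an even $j_1$ and an odd $j_2$ among these indices with $f(Sp_{j_1})=f(Sp_{j_2})=1$.

Let $j\in\{j_1,j_2\}$. For small $\eps$ we have $|(j\pm2)s|\leq4\sqrt\eps\leq a$, so the points $p_{j\pm2}$ are defined, and
$$
u_\pm:=S(p_{j\pm2}-p_j)=\pm2s\,(Se_2-3js\,Se_1)-6s^2Se_1=\pm2s\bigl(v+O(\sqrt\eps)\bigr).
$$
Moreover, $N'(Sp_j)=f$. By the continuity of $N''$, the quotient $N''(y)(u_\pm,u_\pm)/(2s^2)$ tends to $4$ as $\eps\to0$, uniformly for $y$ in the segment from $Sp_j$ to $Sp_{j\pm2}$. So, for small $\eps$, Taylor's formula gives
$$
1\geq\|Sp_j+u_\pm\|\geq1+f(u_\pm)+\tfrac{18}5s^2.
$$
With $\lambda:=f(Se_1)$ and $\mu:=f(Se_2)$, these two inequalities say that
$$
|\mu-3js\lambda|\leq\bigl(3\lambda-\tfrac95\bigr)s\qquad(j=j_1,j_2).
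$$
In particular, $\lambda>0$. Since $j_1\neq j_2$, the triangle inequality yields $3\lambda s\leq\bigl(6\lambda-\frac{18}5\bigr)s$, that is, $\lambda\geq6/5$. But $\lambda\leq\|Se_1\|=1+O(\eps)$, which is a contradiction for small $\eps$.
\end{proof}

By \cite[Theorem 2.1]{ACKLM}, the $\ell_1$-sum $X$ of the spaces $X_n$ satisfies $\eta(X,Y)\leq\eta(X_n,Y)$ for all $n$. So it is a single separable space for which $(X,Y)$ fails the BPBp. We finish with some consequences of Theorem \ref{th:curved}. The last one is the counterpart for range spaces of \cite[Theorem 3.1]{ACKLM}.

\begin{corollary}
For real scalars, the following statements hold.
\begin{itemize}
\item[(i)] If $1<p<\infty$ and $n\geq2$, then $\ell_p^n$ is not a universal BPB range space.
\item[(ii)] A finite-dimensional space with a semialgebraic unit ball is a universal BPB range space if and only if it is polyhedral.
\item[(iii)] The only Banach space which is a universal BPB range space in every equivalent norm is $\R$.
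\end{itemize}
\end{corollary}

\begin{proof}
For (i), apply Theorem \ref{th:curved} at the point $(1,\dots,1)$.

For (ii), polyhedral spaces have property $\beta$. Conversely, a semialgebraic norm is of class $C^2$ on a dense open set with finitely many components \cite[Chapters 2 and 9]{BCR}. If the space is a universal BPB range space, Theorem \ref{th:curved} shows that the norm is affine on each component. By convexity and continuity, the norm is the maximum of these finitely many affine functions.

For (iii), a space of dimension at least two is isomorphic to $\ell_2^2$ or to a space of the form $\ell_2^2\oplus_\infty E$. Theorem \ref{th:curved} applies at any unit vector of $\ell_2^2$.
\end{proof}

\end{document}
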